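\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\A{\mathrm{A}}
\def\cc{\mathsf{C}}
\def\ccm{\operatorname{C_{CM}}}
\def\Cl{\operatorname{Cl}}
\def\dv{\operatorname{div}}
\def\E{\mathcal{E}}
\def\Ext{\operatorname{Ext}}
\def\Fp{\overline{\mathbb{F}}_p}
\def\G{\mathrm{G}}
\def\g{\operatorname{G_0}}
\def\ge{\geqslant}
\def\h{\mathsf{H}}
\def\Hom{\operatorname{Hom}}
\def\K{\mathrm{K}}
\def\le{\leqslant}
\def\LL{\mathcal{L}}
\def\m{\mathfrak{m}}
\def\M{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\ord{\operatorname{ord}}
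\def\p{\mathfrak{p}}
\def\Pic{\operatorname{Pic}}
\def\Q{\mathbb{Q}}
\def\q{\mathfrak{q}}
\def\R{\mathbb{R}}
\def\rk{\operatorname{rk}}
\def\spec{\operatorname{Spec}}
\def\Z{\mathbb{Z}}
\begin{document}
\title[Numerical equivalence and fundamental classes]{Numerical equivalence, fundamental classes and maximal Cohen--Macaulay points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a noetherian local domain.
We prove two theorems on its Cohen--Macaulay cone, one on the ambient space and one on the interior.
First, let $R$ be an excellent normal isolated singularity whose residue field is algebraic over a finite field; mixed characteristic is allowed.
We show that a divisor class is numerically trivial only if it is torsion.
Hence, when $R$ is Cohen--Macaulay, every non-torsion prime divisor has negative intersection multiplicity with some module of finite length and finite projective dimension.
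Second, let $R$ be any $F$-finite Cohen--Macaulay local domain.
We show that each element of positive rank in the Grothendieck group becomes the class of a maximal Cohen--Macaulay module after enough Frobenius pushforwards.
It follows that the fundamental class is an interior point of the Cohen--Macaulay cone, and that a single maximal Cohen--Macaulay module computes all Dutta multiplicities.
For these rings, the two theorems answer questions of Dao and Kurano, and of Kurano and Ohta.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a noetherian local domain of dimension $d$.
A perfect complex $P$ with finite length homologies defines an Euler characteristic $\chi_P$ on the Grothendieck group $\g(R)$ of finitely generated modules.
Kurano \cite{K2} studies the quotient $\overline{\g(R)}$ by the common kernel of these functions.
The classes of maximal Cohen--Macaulay modules span a convex cone $\ccm(R)$ in $\overline{\g(R)}_\R$, the {\em Cohen--Macaulay cone} of Chan and Kurano \cite{CK}.
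Takahashi \cite{T} works instead with the group $\h(R)$ obtained from $\g(R)$ by killing the modules supported in codimension at least two, and with the corresponding cone $\cc(R)$.
If $R$ is normal, then $\h(R)\cong\Z\oplus\Cl(R)$.
If $R$ is Cohen--Macaulay and $d\le3$, then there is a surjection $\h(R)\to\overline{\g(R)}$, which carries $\cc(R)$ onto $\ccm(R)$.

This paper deals with two basic problems of the theory.
The first is to decide how much of $\Cl(R)$ survives modulo numerical equivalence.
The second is to decide whether the fundamental class of $R$ lies in the Cohen--Macaulay cone.

To see that a divisor class survives, one has to produce a perfect complex violating the generalized vanishing of intersection multiplicities.
The first such complex was found by Dutta, Hochster and McLaughlin \cite{DHM} over the quadric $xw=yz$.
Building on Levine \cite{Le}, Roberts and Srinivas \cite{RS} and Kurano \cite{K2} treat cones over smooth projective varieties by means of Chow rings.
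Dao and Kurano \cite[\S5]{DK} ask when the map $\Cl(R)=\A_{d-1}(R)\to\overline{\A_{d-1}(R)}$ to the Chow group modulo numerical equivalence has finite kernel.
They prove this for three-dimensional isolated hypersurface singularities admitting a desingularization, and reduce the case of cones to a problem on zero-cycles.
That reduction settles cones over $\Fp$ up to torsion, because zero-cycles of degree zero are torsion there.
In \cite[Corollary 5.8]{T}, survival of a divisor class is taken as a hypothesis.
Our first theorem requires neither a grading nor a condition on the equations, and it holds in every dimension and in mixed characteristic.

\begin{thm}[Theorem \ref{main1} and Corollary \ref{cor1}]\label{A}
Let $R$ be an excellent normal local ring with an isolated singularity, whose residue field is algebraic over a finite field.
Then every numerically trivial element of $\g(R)$ has torsion image in $\h(R)$.
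In particular, the following hold.
\begin{enumerate}[\rm(1)]
\item
If $R$ is a homomorphic image of a regular local ring, then the kernel of $\A_{d-1}(R)\to\overline{\A_{d-1}(R)}$ is exactly the torsion subgroup.
\item
Let $R$ be Cohen--Macaulay, and let $\p$ be a prime ideal of height one which has infinite order in $\Cl(R)$.
Then $\chi(N,R/\p)<0$ for some $R$-module $N$ of finite length and finite projective dimension.
\item
Let $R$ be Cohen--Macaulay with $d\le3$.
Then $\overline{\g(R)}\cong\Z\oplus(\Cl(R)/\text{\rm torsion})$, and the cones $\cc(R)$ and $\ccm(R)$ coincide.
\end{enumerate}
\end{thm}

\noindent
Thus the phenomenon of \cite{DHM} occurs over every such Cohen--Macaulay ring that is not $\Q$-factorial.
Neither the assumption on the residue field nor the one on the singular locus can be removed; see Remark \ref{sharp}.
The proof rests on Artin's observation that normal surface singularities over such fields have torsion class groups.
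Each surface through a given curve in $\spec R$ therefore defines a valuation on the fiber of a line bundle along that curve.
If two surfaces give different valuations, we obtain a perfect complex detecting the line bundle.
If all the valuations agree, we show that the line bundle is torsion.

Next, let $R$ be $F$-finite of characteristic $p>0$.
The {\em fundamental class} $\mu_R\in\g(R)_\Q$ is the limit of the classes $[F^e_\ast R]/\rk F^e_\ast R$, and $\chi_P(\mu_R)$ is the Dutta multiplicity $\chi_\infty(P)$.
Kurano \cite{K1} calls a nonzero maximal Cohen--Macaulay module a {\em test module} if its class is proportional to $\mu_R$.
He derives the existence of test modules from the small Cohen--Macaulay conjecture, applied to a finite extension of $R$.
This gives no unconditional result even when $R$ is Cohen--Macaulay, and counterexamples to that conjecture have since been announced; see \cite{O} and the survey \cite{An}.
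Kurano and Ohta \cite{KO} ask whether $\mu_R$ lies in $\ccm(R)$.
They show that it does for Cohen--Macaulay rings that are $F$-rational or have finite $F$-representation type.
We need no condition on the singularities, and we work in $\g(R)$ itself, which is in general not of finite rank.

\begin{thm}[Theorem \ref{main2} and Corollary \ref{cor2}]\label{B}
Let $R$ be an $F$-finite Cohen--Macaulay local domain.
Let $x\in\g(R)$ have positive rank.
Then for every $e\gg0$ there is a maximal Cohen--Macaulay module $M$ with $F_\ast^ex=[M]$ in $\g(R)$.
Moreover, the following hold.
\begin{enumerate}[\rm(1)]
\item
There is a nonzero maximal Cohen--Macaulay module $M$ with $[M]=(\rk M)\mu_R$ in $\g(R)_\Q$.
Hence $\chi_\infty(P)=\chi_P(M)/\rk M$ for all perfect complexes $P$ with finite length homologies.
\item
In every finite-dimensional quotient of $\g(R)_\R$, the image of $\mu_R$ is an interior point of the convex cone spanned by maximal Cohen--Macaulay modules.
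\end{enumerate}
\end{thm}

\noindent
When $R$ is normal, the image of $\mu_R$ in $\h(R)_\R$ is the midpoint of $[R]$ and $[\omega]$, and these two points are interior by \cite[Theorem 1.1(1)]{T}.
So the difficulty in Theorem \ref{B} lies in the classes of higher codimension, which $\h(R)$ does not see.

Both proofs use positive residue characteristic in an essential way.
We do not settle the analogue of Theorem \ref{A} over $\overline\Q$, nor the existence of test modules over Cohen--Macaulay rings of characteristic zero or mixed characteristic.

The paper is arranged as follows.
Section 2 constructs perfect complexes from pairs of surfaces.
Section 3 proves Theorem \ref{A} and gives examples.
Section 4 prepares two constructions of modules related to the Frobenius action on $\g(R)$.
Section 5 proves Theorem \ref{B}.
The last two sections are independent of Sections 2 and 3.

\begin{conv}
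Rings are commutative and noetherian, and modules are finitely generated.
The zero module counts as maximal Cohen--Macaulay.
A local ring has an {\em isolated singularity} if its punctured spectrum is regular.
For a perfect complex $P$ with finite length homologies we put $\chi_P(M)=\sum_i(-1)^i\ell_R(\mathrm{H}_i(P\otimes_RM))$, and we write $\chi(N,M)$ for this number if $P$ resolves a module $N$.
An element $x\in\g(R)$ is {\em numerically trivial} if $\chi_P(x)=0$ for all such $P$.
The symbols $\K_i$ and $\G_i$ stand for the $K$-groups of perfect complexes and of coherent sheaves, respectively.
We use the dimension formula for excellent schemes without further mention.
\end{conv}

\section{Perfect complexes arising from surfaces}

The aim of this section is to attach a canonical family of valuations to the determinant of a numerically trivial class.
We start with a criterion for a line bundle to be torsion.
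The second assertion goes back to Artin \cite{Ar}.

\begin{lem}\label{tors}
Let $S$ be a complete local domain with residue field $\Fp$.
\begin{enumerate}[\rm(1)]
\item
Let $Y$ be an integral projective $S$-scheme with closed fiber $Y_0$, and let $\M$ be a line bundle on $Y$.
Suppose that $\M$ has degree zero on every curve in $Y_0$, and that $\M|_{Y\setminus Y_0}$ is pulled back from the punctured spectrum of $S$.
Then $\M$ is torsion in $\Pic Y$.
\item
If $S$ is normal of dimension two, then $\Cl(S)$ is a torsion group.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the following theorem of Cascini and Tanaka \cite{CT} and Witaszek \cite{W}.
A line bundle on a projective scheme $Y$ over an excellent base is relatively semiample, provided that it is relatively semiample on $Y\times_\Z\Q$ and semiample on each fiber over a point of positive characteristic.

The bundle $\M|_{Y_0}$ is torsion, being numerically trivial on a projective scheme over $\Fp$; see \cite[Lemma 2.16]{Ke}.
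On the other fibers $\M$ is trivial, and on $Y\times_\Z\Q$ it is pulled back from the base.
After replacing $\M$ with a power, we may therefore assume that it is globally generated and trivial on $Y_0$.
Since $S$ is complete, $Y_0$ is connected, and so $\Gamma(Y_0,\OO)$ is an artinian local ring.
A section of $\M$ that is nonzero at one point of $Y_0$ thus has no zero on $Y_0$.
By properness it has no zero on $Y$.

(2) Take a projective desingularization of $\spec S$ \cite{L2}.
The intersection matrix of the exceptional curves is negative definite \cite[Lemma 14.1]{L1}.
Hence some power of any given line bundle on the punctured spectrum has an extension of degree zero on all of these curves.
Now apply (1).
\end{proof}

\begin{setup}\label{set1}
Let $(R,\m,k)$ be a complete normal local domain of dimension $d\ge3$ with an isolated singularity and with $k=\Fp$.
Put $X=\spec R$ and $U=X\setminus\{\m\}$.
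For an $X$-scheme $Y$ we write $Y_0$ for the closed fiber and set $Y^\circ=Y\setminus Y_0$.

A closed point $c$ of $U$ is a prime ideal $\q$ with $\dim R/\q=1$.
Its residue field $\kappa(c)$ is a complete discretely valued field with residue field $k$.
The normalized valuation $v_c$ is given by $v_c(a)=\ell_R(R/(\q+aR))$ for $a\in R\setminus\q$.
If $K$ is a finite extension of $\kappa(c)$, then its normalized valuation $v_K$ restricts to $[K:\kappa(c)]\,v_c$.

By a {\em surface} we mean the normalization $B$ of a two-dimensional quotient domain of $R$.
It is a complete local ring which is finite over $R$.
We denote its punctured spectrum by $U_B$, and define $v_b$ in the same way for closed points $b\in U_B$.
\end{setup}

As in \cite{Le,RS}, our perfect complexes come from the boundary map in $K$-theory.
Note that $\G_i(U)=\K_i(U)$ because $U$ is regular, so that an element of $\g(R)$ can be pulled back to any $U$-scheme.

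\begin{lem}\label{cx}
Let $Z$ be a reduced closed subscheme of $X$ of pure dimension two.
Let $f$ be a unit of the total quotient ring of $Z$ such that the cycle $\dv(f)$ is zero.
Then there is a perfect $R$-complex $P$ with finite length homologies which has the following property.
If the pullback of $x\in\g(R)$ to $\K_0(Z^\circ)$ is equal to $\sum_cn_c[\kappa(c)]$, where $c$ runs through closed points at which $Z^\circ$ is regular, then
$$\textstyle
\chi_P(x)=\sum_cn_c\,v_c(f(c)).
$$
\end{lem}

\begin{proof}
As $\dv(f)=0$, the function $f$ is a unit at each regular point of $Z^\circ$, and the formula makes sense.
By Quillen's localization sequence \cite[\S7]{Q}, there is $\xi\in\G_1(Z^\circ)$ restricting to $f$ at the generic points.
Let $i:Z^\circ\to U$ be the inclusion.
The localization theorem \cite[Theorem 7.4]{TT} gives a boundary map $\partial$ from $\K_1(U)$ to the Grothendieck group of perfect complexes with finite length homologies.
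Choose $P$ representing $\partial(i_\ast\xi)$.

Tensoring with a module maps the localization sequence for perfect complexes to the one for coherent sheaves.
Let $\partial':\G_1(U)\to\G_0(k)=\Z$ be the boundary map of the latter.
Using the projection formula, we get
$$\textstyle
\chi_P(x)=\partial'(i_\ast\xi\cdot x|_U)=\sum_cn_c\,\partial' i_\ast(\xi\cdot[\kappa(c)]).
$$
Let $j:\spec\kappa(c)\to Z^\circ$ be the inclusion of a regular closed point.
Then $\xi\cdot[\kappa(c)]=j_\ast j^\ast\xi$.
The map $j^\ast$ factors through $\G_1(\OO_{Z,c})=\OO_{Z,c}^\times$, which embeds in the multiplicative group of the fraction field.
Hence $j^\ast\xi=f(c)$.
Finally, $\partial'i_\ast j_\ast:\kappa(c)^\times\to\Z$ is $v_c$ up to a sign independent of $c$.
The sign is corrected by shifting $P$.
\end{proof}

\begin{dfn}\label{val}
Let $L$ be a line bundle on $U$, and let $L(c)$ be its fiber at a closed point $c$.
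Let $B$ be a surface and $b\in U_B$ a point over $c$; such a pair always exists.
By Lemma \ref{tors}(2), the pullback of some power $L^{\otimes n}$ with $n>0$ to $U_B$ has a nowhere vanishing section $s$.
For $0\ne u\in L(c)$ we put
$$
\nu_{B,b}(u)=\frac{v_b(u^{\otimes n}/s(b))}{n\,[\kappa(b):\kappa(c)]}\in\Q.
$$
Since $s$ is unique up to a unit of $B$, this depends on neither $s$ nor $n$.
For $a\in\kappa(c)^\times$ one has $\nu_{B,b}(au)=v_c(a)+\nu_{B,b}(u)$.
\end{dfn}

The following proposition is the only place where numerical triviality is exploited.

\begin{prop}\label{indep}
Let $x\in\g(R)$ be numerically trivial and of rank zero, and put $L=\det(x|_U)$.
Then for each closed point $c\in U$, the function $\nu_{B,b}$ is independent of the pair $(B,b)$.
\end{prop}

\begin{proof}
We first record a reciprocity law on a surface $B$.
If $f$ is a rational function and $D=\sum_bm_bb$ is a divisor on $U_B$ disjoint from $\dv(f)$, put $\langle f,D\rangle=\sum_bm_bv_b(f(b))$.
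We claim that
\begin{equation}\label{rec}
\langle f,\dv(g)\rangle=\langle g,\dv(f)\rangle
\end{equation}
whenever the two divisors are disjoint.
As $\Cl(B)$ is torsion, a power of $f$ is a quotient of two elements of $B$ whose divisors are supported on that of $f$, and the same is true of $g$.
So we may assume $f,g\in B$.
Then both sides are equal to $\ell(B/(f,g))$, by the associativity formula for multiplicities in the Cohen--Macaulay ring $B$.

Now take two pairs $(B_1,b_1)$ and $(B_2,b_2)$ over $c$.
Again by Lemma \ref{tors}(2), we find $f_i\in B_i$ and $m_i>0$ such that
$$
\dv(f_i)=m_ib_i,\qquad m_1[\kappa(b_1):\kappa(c)]=m_2[\kappa(b_2):\kappa(c)]=:m.
$$
Let $Z\subseteq X$ be the union of the images of $\spec B_1$ and $\spec B_2$.
If these images are distinct, let $f$ be $f_1$ on the first and $f_2^{-1}$ on the second.
If they coincide, let $f=f_1f_2^{-1}$.
In both cases the cycle of $f$ on $Z$ is $mc-mc=0$.
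Let $P$ be the complex given by Lemma \ref{cx}.

Write $x|_U=[\E]-[\E']$ with vector bundles of equal rank.
Let $\Sigma$ be the finite set consisting of $c$ and the singular points of $Z^\circ$.
As $Z^\circ$ is quasi-affine and projective modules of constant rank over semilocal rings are free, there is an isomorphism $\theta:\E'\to\E$ over a dense open subset of $Z^\circ$ containing $\Sigma$.
Then $u=\det\theta$ is a rational section of $L|_{Z^\circ}$ which generates it near $\Sigma$.
Write $\dv(u)=\sum n_{c'}c'$.
Comparing $\E|_{Z^\circ}$ and $\theta(\E'|_{Z^\circ})$ with their intersection, we see that $x$ pulls back to $\sum n_{c'}[\kappa(c')]$ in $\K_0(Z^\circ)$.
Let $D_i$ be the divisor of the pullback of $u$ to $U_{B_i}$.
Lemma \ref{cx} yields
$$
0=\chi_P(x)=\langle f_1,D_1\rangle-\langle f_2,D_2\rangle.
$$
Choose $n>0$ and nowhere vanishing sections $s_i$ of $L^{\otimes n}$ on $U_{B_i}$, and put $g_i=u^{\otimes n}/s_i$.
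Then $\dv(g_i)=nD_i$, and \eqref{rec} gives
$$\textstyle
\langle f_i,D_i\rangle=\frac1n\langle g_i,m_ib_i\rangle=\frac{m_i}n\,v_{b_i}(g_i(b_i))=m\,\nu_{B_i,b_i}(u(c)).
$$
Thus the two functions agree at $u(c)$, and hence on all nonzero vectors of $L(c)$.
\end{proof}

\section{Numerically trivial points of $\h(R)$}

In this section, we show that the conclusion of Proposition \ref{indep} forces $L$ to be torsion.
Until Theorem \ref{main1} we keep Setup \ref{set1}, and fix a line bundle $L$ on $U$ such that $\nu_c:=\nu_{B,b}$ depends only on $c$.
Pullbacks of $L$ are again denoted by $L$.

\begin{dfn}
Let $Y$ be an $X$-scheme.
\begin{enumerate}[(1)]
\item
An {\em arc} on $Y$ is a morphism $\gamma:\spec O\to Y$, where $O$ is a discrete valuation ring which is finite over $R$.
Its {\em center} is the image of the closed point.
For a Cartier divisor $\Delta$ supported in $Y_0$, we denote by $\ord_\gamma\Delta$ the multiplicity of $\gamma^\ast\Delta$.
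\item
The fraction field $K$ of $O$ is a finite extension of $\kappa(c)$ for a closed point $c\in U$.
We define a function on the nonzero vectors of $L(c)^{\otimes n}\otimes K$ by
$$
\nu_\gamma(a\,u^{\otimes n})=v_K(a)+n[K:\kappa(c)]\,\nu_c(u)\qquad(a\in K^\times,\ 0\ne u\in L(c)).
$$
Passing to a finite extension of $K$ multiplies both $\nu_\gamma$ and $\ord_\gamma$ by its degree.
\item
A {\em model} of $L^{\otimes n}$ on $Y$ is a line bundle $\M$ on $Y$ equipped with an isomorphism $\M|_{Y^\circ}\cong L^{\otimes n}$.
It is called {\em unitary} if, for every arc $\gamma$ on $Y$, the function $\nu_\gamma$ vanishes on the generators of $\gamma^\ast\M$.
Positive powers and pullbacks of unitary models are unitary.
\end{enumerate}
\end{dfn}

\begin{lem}\label{arc}
Let $Y$ be a normal integral scheme of finite type over $X$ whose generic point lies over a prime ideal $\p\ne\m$.
\begin{enumerate}[\rm(1)]
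\item
Each closed point of $Y_0$ is the center of an arc.
\item
Two unitary models of $L^{\otimes n}$ on $Y$ coincide, that is, their identification on $Y^\circ$ extends to an isomorphism on $Y$.
\item
If $\dim R/\p\le2$, then for some $n>0$ there is a unitary model of $L^{\otimes n}$ on $Y$ which is trivial as a line bundle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y$ be such a point.
The punctured spectrum of $\OO_{Y,y}$ is a Jacobson scheme, so this ring has a one-dimensional quotient domain $A$ with $\m A\ne0$.
Since $A/\m A$ is finite over $k$ and $R$ is complete, $A$ is finite over $R$ by \cite[Theorem 8.4]{M}.
Its normalization gives an arc.

(2) The two models differ by a Cartier divisor $\Delta$ supported in $Y_0$, and $\ord_\gamma\Delta=0$ for all arcs $\gamma$.
If $\Delta\ne0$, take a closed point $y$ lying on exactly one component of $\Delta$.
By normality, $\Delta$ or $-\Delta$ is effective near $y$.
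An arc with center $y$ gives a contradiction.

(3) If $\dim R/\p=2$, then $Y\to X$ factors through the normalization $B$ of $R/\p$.
The section $s$ of Definition \ref{val} satisfies $\nu_\gamma(s)=0$ for all arcs $\gamma$ on $\spec B$, because $\nu_c=\nu_{B,b}$ for every closed point $b\in U_B$ and its image $c$.
If $\dim R/\p=1$, then $Y^\circ$ lies over a single closed point $c\in U$.
For suitable $n$ there is a vector $s=a\,u^{\otimes n}$ in $L(c)^{\otimes n}$ with $v_c(a)+n\nu_c(u)=0$.
In both cases $\OO_Y\cdot s$ is a unitary model.
\end{proof}

Next we pass from surfaces to regular schemes of dimension $d$.

\begin{prop}\label{chart}
Let $V$ be a regular integral affine scheme which is of finite type, dominant and generically finite over $X$.
Suppose that $V_0$ is the support of a strict normal crossing divisor.
Then some positive power of $L$ has a unitary model on $V$.
\end{prop}

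\begin{proof}
As $V$ is regular, $L$ has a model $\LL$ on $V$.
For an arc $\gamma$, let $\delta(\gamma)$ be the value of $\nu_\gamma$ on a generator of $\gamma^\ast\LL$.
Let $E_1,\dots,E_r$ be the components of $V_0$; they are smooth $k$-varieties of dimension $d-1$.
For each $i$, fix an arc $\gamma_i$ whose center lies on $E_i$ and on no other component, and put $a_i=\delta(\gamma_i)/\ord_{\gamma_i}E_i$.
It suffices to prove that
\begin{equation}\label{lin}
\textstyle\delta(\gamma)=\sum_{i=1}^ra_i\ord_\gamma E_i\quad\text{for every arc $\gamma$ on $V$}.
\end{equation}
Indeed, $\LL^{\otimes n}(\sum_ina_iE_i)$ is then unitary, where $n>0$ is a common denominator of the $a_i$.

Fix $\gamma$, and let $C\subseteq V$ be the union of the images of $\gamma,\gamma_1,\dots,\gamma_r$.
This is a closed set, and $C\cap V_0$ is finite.
Take generators of the ideal of $C$, together with their products with a set of generators of the $R$-algebra $\Gamma(V,\OO)$.
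These functions define an immersion of $V\setminus C$ into a projective space over $R$.
Choose $d-2$ linear combinations of them whose coefficients are general modulo $\m$, and let $T\supseteq C$ be the closed subscheme of $V$ which they define.
By Bertini's theorems \cite[Th\'eor\`eme 6.3]{J}, each $(T\cap E_i)\setminus C$ is a smooth irreducible curve whose generic point $\eta_i$ lies on no $E_j$ with $j\ne i$.
In particular, $\dim(T\cap V_0)\le1$.

The ring $\OO_{T,\eta_i}$ has dimension at least one, and its maximal ideal is generated by a local equation of $E_i$.
So it is a discrete valuation ring, and $\eta_i$ lies on a unique irreducible component $T_i$ of $T$.
By Krull's theorem, any component of $T$ has dimension exactly two at each of its closed points in $V_0$, and it is not contained in $V_0$.
A component which meets $E_i$ must therefore contain a curve of $T\cap E_i$, and so it is equal to $T_i$.
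In particular, the image of $\gamma_i$ lies on $T_i$.

Let $T'$ be a component of $T$ containing the image of $\gamma$, let $W$ be its normalization, and put $I=\{i\mid T_i=T'\}$.
The prime divisors of $W$ contained in $W_0$ correspond bijectively to the points $\eta_i$ with $i\in I$.
The pullback of $E_i$ to $W$ is the corresponding prime divisor if $i\in I$, and is zero otherwise.
The generic point of $W$ lies over a prime ideal $\p\ne\m$ with $\dim R/\p\le2$.
Hence Lemma \ref{arc}(3) gives a nowhere vanishing section $s$ of some $L^{\otimes n}$ on $W^\circ$ such that $\nu_{\gamma'}(s)=0$ for all arcs $\gamma'$ on $W$.
As a rational section of $\LL^{\otimes n}$, it has a divisor supported in $W_0$.
This divisor is the pullback of $\sum_{i\in I}b_iE_i$ for some integers $b_i$.
Therefore
$$\textstyle
n\,\delta(\gamma')+\sum_{i\in I}b_i\ord_{\gamma'}E_i=0\quad\text{for every arc $\gamma'$ on $W$}.
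$$
After finite extensions of their fields, the arcs $\gamma$ and $\gamma_i$ with $i\in I$ lift to $W$.
Applying the equality to $\gamma_i$ shows that $b_i=-na_i$.
Applying it to $\gamma$, and noting that $\ord_\gamma E_i=0$ for $i\notin I$, we obtain \eqref{lin}.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main1}
Let $R$ be an excellent normal local ring with an isolated singularity, whose residue field is algebraic over a finite field.
If $x\in\g(R)$ is numerically trivial, then its image in $\h(R)$ is torsion.
\end{thm}

\begin{proof}
The Koszul complex of a system of parameters shows that $\rk x=0$.
Since rank and determinant identify $\h(R)$ with $\Z\oplus\Cl(R)$, we have to show that the determinant of $x$ is torsion.

Let $R'$ be the completion of the strict henselization of $\widehat R$.
By excellence, $R'$ is normal and has an isolated singularity, and by faithful flatness $\Cl(R)\to\Cl(R')$ is injective.
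We check that $x\otimes R'$ is numerically trivial.
Completion does not change the derived category of perfect complexes with finite length homologies \cite[Theorem 2.6.3]{TT}.
Hence any such complex $P'$ over $R'$ is extended from one over a finite \'etale local $\widehat R$-algebra $R_1$.
The latter is also perfect over $\widehat R$, and as such it is extended from a complex $P$ over $R$.
We have $[R_1:\widehat R]\,\chi_{P'}(x\otimes R')=\chi_P(x)=0$.
Thus we may replace $R$ with $R'$.
By Lemma \ref{tors}(2) we may also assume $\dim R\ge3$.
Then we are in Setup \ref{set1}, and Proposition \ref{indep} applies to $L=\det(x|_U)$.

We use Gabber's local uniformization theorem in the following form; see \cite[Expos\'e VII, Th\'eor\`eme 1.1 and Expos\'e II, Th\'eor\`eme 3.2.1]{ILO}.
There are an integral scheme $Y$ which is proper, surjective and generically finite over $X$, a finite open covering $Y=\bigcup_jY^{(j)}$, and $X$-morphisms $Y^{(j)}\to V^{(j)}$, where each $V^{(j)}$ is as in Proposition \ref{chart}.
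By Chow's lemma and normalization, we may take $Y$ normal and projective over $X$.
Proposition \ref{chart} gives unitary models of a common power $L^{\otimes n}$ on all the $Y^{(j)}$.
By Lemma \ref{arc}(2) they glue to a unitary model $\M$ on $Y$.

Let $\Gamma\subseteq Y_0$ be an integral curve.
The local ring of $Y$ at the generic point of $\Gamma$ has a one-dimensional quotient domain in which $\m$ is nonzero.
This defines a two-dimensional integral closed subscheme of $Y$ which contains $\Gamma$ and is not contained in $Y_0$.
On its normalization some power of $\M$ is trivial, by (2) and (3) of Lemma \ref{arc}.
Hence $\M$ has degree zero on $\Gamma$.
Lemma \ref{tors}(1) now shows that $\M$ is torsion, so the pullback of $L$ to $Y^\circ$ is torsion.
Pushing divisors forward along the proper generically finite map $Y^\circ\to U$, we conclude that $L$ is torsion in $\Pic U=\Cl(R)$.
\end{proof}

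\begin{cor}\label{cor1}
Let $R$ be as in Theorem \ref{main1}, and put $d=\dim R$.
\begin{enumerate}[\rm(1)]
\item
If $R$ is a homomorphic image of a regular local ring, then an element of $\A_{d-1}(R)$ is numerically trivial if and only if it is torsion.
\item
If $R$ is Cohen--Macaulay and $\p$ is a height one prime ideal of infinite order in $\Cl(R)$, then there is a module $N$ of finite length and finite projective dimension with $\chi(N,R/\p)<0$.
\item
If $R$ is Cohen--Macaulay and $d\le3$, then $\overline{\g(R)}\cong\h(R)/\text{\rm torsion}$, and the induced isomorphism of real vector spaces identifies $\ccm(R)$ with $\cc(R)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Torsion cycles are numerically trivial.
The Riemann--Roch isomorphism $\tau:\g(R)_\Q\to\A_\ast(R)_\Q$ preserves numerical equivalence, and on elements of rank zero its component of dimension $d-1$ is the determinant map up to sign; see \cite[\S2]{DK}.
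Given a numerically trivial $D\in\A_{d-1}(R)$, apply the theorem to a multiple of $\tau^{-1}(D)$.

(2) By the theorem, $[R/\p]$ is not numerically trivial.
By \cite[Proposition 2]{RS}, there is a module $N$ of finite length and finite projective dimension with $\chi(N,R/\p)\ne0$.
Take a parameter ideal $J$ annihilating $N$ and an exact sequence $0\to N'\to(R/J)^{\oplus b}\to N\to0$.
Then $N'$ has finite projective dimension.
Since $\chi(R/J,R/\p)=0$, we have $\chi(N',R/\p)=-\chi(N,R/\p)$, and one of these two numbers is negative.

(3) By \cite[Proposition 2.4]{T} there is a surjection $\h(R)\to\overline{\g(R)}$.
Its target is torsion-free, and its kernel is torsion by the theorem.
\end{proof}

\begin{ex}
Let $Q$ be a five-dimensional complete regular local ring with finite residue field, possibly ramified.
Let $\Phi$ be a $2\times3$ matrix with entries in its maximal ideal, and let $R$ be the quotient of $Q$ by the $2$-minors of $\Phi$.
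Assume that $R$ has dimension three and an isolated singularity.
Then $R$ is Cohen--Macaulay and normal.
Let $Y\subseteq\mathbb{P}^1_Q$ be defined by the three equations $(s\ t)\Phi=0$.
The matrix $\Phi$ has rank one at every point of the punctured spectrum $U$ of $R$, so $Y\to\spec R$ is an isomorphism over $U$, and its closed fiber is a projective line.
All components of $Y$ have dimension at least three, whence $Y$ is irreducible.
The complement of $U$ in the normalization of $Y$ has codimension two, and $\OO(1)$ has positive degree on it.
Thus $\OO(1)|_U$ has infinite order in $\Cl(R)$.
By Corollary \ref{cor1}(2), every such ring $R$ admits a negative intersection multiplicity.
\end{ex}

\begin{rem}\label{sharp}
\begin{enumerate}[(1)]
\item
Theorem \ref{main1} fails over $\mathbb{C}$, for a reason pointed out in \cite{RS}.
For instance, blow up a complex projective K3 surface at two points whose difference has infinite order in the Chow group \cite{Mu}.
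Embed the result by a sufficiently ample class $h$ having the same degree on the exceptional curves $E_1,E_2$.
Then $h\cdot(E_1-E_2)$ is a zero-cycle of degree zero and infinite order.
By \cite[Lemma 5.3]{DK}, the cone has a numerically trivial divisor class of infinite order.
\item
The theorem also fails for non-isolated singularities.
Let $f$ define a smooth plane cubic $E$ over $k=\Fp$, and put $R=k[\![t,x,y,z]\!]/(f(x,y,z))$.
The group $\Cl(R)$ contains $E(k[\![t]\!])$, which is uncountable with countable torsion, and so has infinite rank.
On the other hand, $R$ has a desingularization, and hence $\overline{\g(R)}$ is finitely generated by \cite[Theorem 3.1 and Remark 3.5]{K2}.
\end{enumerate}
\end{rem}

\section{The Frobenius action on $\g(R)$}

In this section, we prepare the modules used in the proof of Theorem \ref{B}.

\begin{setup}\label{set2}
Let $(R,\m,k)$ be an $F$-finite Cohen--Macaulay local domain of characteristic $p$ and dimension $d$, and write $[k:k^p]=p^a$.
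By \cite[Remark 13.6]{G}, the ring $R$ is a homomorphic image of a regular ring, so it has a canonical module $\omega$.
Restriction of scalars along the Frobenius map is denoted by $F_\ast$.
Let $G_{\le i}$ be the subgroup of $\g(R)$ generated by the modules of dimension at most $i$.
\end{setup}

The next lemma is well known; compare \cite{S}.
We include its short proof.

\begin{lem}\label{frob}
\begin{enumerate}[\rm(1)]
\item
One has $(F_\ast-p^{a+i})G_{\le i}\subseteq G_{\le i-1}$, and hence $\prod_{i=0}^d(F_\ast-p^{a+i})=0$ on $\g(R)$.
\item
If $T$ is a module of dimension at most $i$, then for each $j$ the Betti numbers satisfy $\beta_j^R(F^e_\ast T)=O(p^{e(a+i)})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=R/\p$ have dimension $i$.
By \cite[Proposition 2.3]{Ku}, the $T$-module $F_\ast T$ has rank $p^{a+i}$.
So there is an exact sequence $0\to T^{\oplus p^{a+i}}\to F_\ast T\to T'\to0$ with $\dim T'<i$, and (1) follows.
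The same sequence gives $\beta_j(F_\ast^{e+1}T)\le p^{a+i}\beta_j(F_\ast^eT)+\beta_j(F_\ast^eT')$.
By induction on $i$, the last term is $O(p^{e(a+i-1)})$.
This proves (2) for $R/\p$, and prime filtrations give the general case.
\end{proof}

\begin{dfn}
By Lemma \ref{frob}(1), the space $\g(R)_\Q$ is the direct sum of the eigenspaces $G^{(i)}$ of $F_\ast$ for the eigenvalues $p^{a+i}$ with $0\le i\le d$, and $(G_{\le i})_\Q=\bigoplus_{j\le i}G^{(j)}$.
We write $x_i$ for the component of $x$ in $G^{(i)}$.
The space $G^{(i)}$ is spanned by the elements $[R/\p]_i$ with $\dim R/\p=i$.
The {\em fundamental class} of $R$ is
$$
\mu_R=[R]_d=\lim_{e\to\infty}p^{-e(a+d)}[F^e_\ast R],
$$
where the limit is taken in the span of $[R]_0,\dots,[R]_d$.
For every $x$ one has $x_d=(\rk x)\mu_R$.
For the description of $\mu_R$ by the Riemann--Roch map, see \cite{K1,KO}.
\end{dfn}

The first construction is the maximal Cohen--Macaulay approximation of Auslander and Buchweitz \cite{AB}.
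What we need is a bound on the error it introduces.

\begin{prop}\label{approx}
Let $0\le i\le d$.
Let $N$ be a module which is free at every prime ideal of height at most $d-i$.
Then there are maximal Cohen--Macaulay modules $M_e$ and integers $c_e=O(p^{e(a+i-1)})$ such that
$$
[M_e]=F^e_\ast[N]+c_e[\omega]\quad\text{in }\g(R).
$$
\end{prop}

\begin{proof}
Put $D=\mathbf{R}\!\Hom_R(-,\omega)$.
The module $F^e_\ast R$ is maximal Cohen--Macaulay, and $\Hom_R(F_\ast^eR,\omega)\cong F_\ast^e\omega$ by \cite[Theorem 3.3.7]{BH}.
Hence the $l$th cohomology of $D(F_\ast^eN)$ is $F_\ast^e\Ext^l_R(N,\omega)$.
It vanishes unless $0\le l\le d$, and it has dimension at most $i-1$ if $l\ge1$.
Let $P$ be a minimal free resolution of the complex $D(F_\ast^eN)$, indexed cohomologically.
For $j\ge1$, Lemma \ref{frob}(2) gives
$$\textstyle
\rk P^j=\dim_k\mathrm{H}^j(P\otimes_Rk)\le\sum_{l=j}^d\beta_{l-j}^R(F_\ast^e\Ext^l_R(N,\omega))=O(p^{e(a+i-1)}).
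$$
The brutal truncation $P^{\le0}$ is a free resolution of a module $C$.
Dualizing the exact sequence $0\to P^{\ge1}\to P\to P^{\le0}\to0$, we get an exact triangle
$$
D(C)\to F^e_\ast N\to\Hom_R(P^{\ge1},\omega)\to D(C)[1].
$$
Its third term is a bounded complex of direct sums of copies of $\omega$, concentrated in negative degrees.
Hence $\Ext^{>0}_R(C,\omega)=0$.
So $C$ is maximal Cohen--Macaulay, and so is $M_e=\Hom_R(C,\omega)$.
The triangle gives the required equality with $c_e=-\sum_{j\ge1}(-1)^j\rk P^j$.
\end{proof}

The second construction supplies modules to which Proposition \ref{approx} applies.
Their components of dimension $i$ are arbitrarily large, of either sign, while their ranks stay bounded.

\begin{prop}\label{deep}
Let $\p$ be a prime ideal of height $c\ge1$, and put $i=d-c$.
There is a constant $\rho$ with the following property.
For each $n>0$ and each sign $\varepsilon\in\{\pm1\}$, there exist an integer $m\ge n$ and a module $N$ of rank at most $\rho$, free at every prime ideal of height at most $c$, such that
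$$
[N]\equiv(\rk N)[R]+\varepsilon m[R/\p]\pmod{G_{\le i-1}}.
$$
\end{prop}

\begin{proof}
We use a weak form of Forster's bound \cite{F}.
Suppose that a module $N$ is generated by $b$ elements at each prime ideal of height at most $c$.
Then there is a map $R^{\oplus(c+1)b}\to N$ which is surjective at all of these primes.
To see this, let $0\le j\le c$, and let $N'$ be a submodule which equals $N$ at all primes of height less than $j$.
Only finitely many primes of height $j$ lie in the support of $N/N'$.
By the Chinese remainder theorem in the corresponding semilocalization, there are $b$ elements of $N$ generating it at all of them.
Add these elements to $N'$, and repeat for $j=0,\dots,c$, starting from $N'=0$.

Let $t_1,\dots,t_c$ be a system of parameters of $R_\p$, and put
$$
N_0=R/((t_1^n,t_2,\dots,t_c)R_\p\cap R).
$$
Then $[N_0]\equiv m[R/\p]$ modulo $G_{\le i-1}$ for some $m\ge n$.
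Let $\q$ be a prime ideal of height at most $c$.
The module $(N_0)_\q$ is zero if $\q\ne\p$, and is resolved by a Koszul complex if $\q=\p$.
So it has projective dimension at most $c$ and Betti numbers at most $2^c$.

Put $b_{-1}=0$ and $b_j=(c+1)(2^c+b_{j-1})$.
We inductively choose maps $R^{\oplus b_j}\to N_j$ which are surjective at all such $\q$, and let $N_{j+1}$ be the kernel.
This is possible by the first paragraph.
Indeed, $(N_j)_\q$ is the direct sum of the $j$th minimal syzygy of $(N_0)_\q$ and a free module of rank at most $b_{j-1}$, so it is generated by $2^c+b_{j-1}$ elements.
The cokernels of the chosen maps have dimension at most $i-1$.
Hence $[N_j]\equiv(\rk N_j)[R]+(-1)^jm[R/\p]$ modulo $G_{\le i-1}$.
The modules $N_c$ and $N_{c+1}$ are free at all $\q$ as above, and realize the two signs.
Their ranks are at most $\rho=b_c$, which does not depend on $n$.
\end{proof}

\section{Maximal Cohen--Macaulay points near the fundamental class}

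We keep Setup \ref{set2}.
Since $\g(R)_\Q$ may have infinite dimension, we first prove an interior point statement in suitable finite-dimensional subspaces.

\begin{prop}\label{inner}
Every finite subset of $\g(R)_\Q$ is contained in an $F_\ast$-stable subspace $V$ of finite dimension which contains $[R]$ and has the following property.
The point $\mu_R$ is interior to the convex cone in $V_\R$ spanned by those classes of maximal Cohen--Macaulay modules that lie in $V$.
\end{prop}

\begin{proof}
Let $S_d$ be the given set together with $[R]$ and $[\omega]$.
For $i=d-1,\dots,0$ we construct a subspace $V_i\subseteq G^{(i)}$, a finite set $\mathcal{N}_i$ of modules, and a finite set $S_i$ of classes.

Suppose that $S_{i+1}$ is given.
Choose finitely many primes $\p$ with $\dim R/\p=i$ such that the span $V_i$ of the elements $[R/\p]_i$ contains $y_i$ for all $y\in S_{i+1}$.
For each of these primes and each sign, apply Proposition \ref{deep}, and let $\mathcal{N}_i$ consist of the resulting modules.
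The vectors
$$\textstyle
\frac1m[N]_i=\varepsilon[R/\p]_i+\frac{\rk N}m[R]_i
$$
lie in $V_i$ and tend to $\varepsilon[R/\p]_i$ as $n\to\infty$.
We take $n$ so large that they span $(V_i)_\R$ as a convex cone.
Put $S_i=S_{i+1}\cup\{[N]\mid N\in\mathcal{N}_i\}$.

Set $V=\Q\mu_R\oplus\bigoplus_{i<d}V_i$.
This space is $F_\ast$-stable and contains $S_d$.
It also contains $[N]$ for each $N\in\mathcal{N}_i$.
In fact, $[N]_j$ is a multiple of $[R]_j$ for $j>i$, and $[N]_j\in V_j$ for $j\le i$ by construction.

Let $\mathcal{C}$ be the cone in the statement, and suppose that $\mu_R$ is not an interior point.
Then there is a nonzero linear function $\varphi$ on $V_\R$ which is nonnegative on $\mathcal{C}$ and satisfies $\varphi(\mu_R)\le0$.
As the classes $[F^e_\ast R]$ belong to $\mathcal{C}$, we have $\varphi(\mu_R)=0$.
Let $i<d$ be the largest index such that $\varphi$ does not vanish on $V_i$.
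There is $N\in\mathcal{N}_i$ with $\varphi([N]_i)<0$.
The maximal Cohen--Macaulay modules $M_e$ given by Proposition \ref{approx} have their classes in $V$, and
$$\textstyle
\varphi([M_e])=\sum_{j\le i}p^{e(a+j)}\varphi([N]_j)+c_e\,\varphi([\omega])=p^{e(a+i)}\varphi([N]_i)+O(p^{e(a+i-1)}).
$$
This is negative for $e\gg0$, which is a contradiction.
\end{proof}

The main result of this section is an equality in $\g(R)$ with integer coefficients.

\begin{thm}\label{main2}
Let $R$ be an $F$-finite Cohen--Macaulay local domain, and let $x\in\g(R)$ have positive rank.
Then $F_\ast^ex$ is the class of a maximal Cohen--Macaulay module for all $e\gg0$.
\end{thm}

\begin{proof}
Apply Proposition \ref{inner} to $\{x\}$.
There are finitely many maximal Cohen--Macaulay modules $M_1,\dots,M_s$, with classes in $V$, such that $\mu_R$ is an interior point of $\mathcal{C}'=\sum_j\R_{\ge0}[M_j]$.

Taking syzygies of large even and odd order shows that each element of $\g(R)$ has the form $[M]+n[R]$, where $M$ is maximal Cohen--Macaulay and $n\in\Z$.
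Write $x,F_\ast x,\dots,F_\ast^dx$ in this form.
Add $R$ and the modules so obtained to the list $M_1,\dots,M_s$; their classes lie in $V$.
Let $\Lambda$ be the subgroup and $\Lambda^+$ the submonoid of $\g(R)$ generated by the $[M_j]$.
Then $\Lambda_\R=V_\R$, and by Lemma \ref{frob}(1) the group $\Lambda$ contains $F_\ast^ex$ for all $e\ge0$.

We now use the standard argument for finitely generated monoids.
The set $\Theta$ of elements of $\Lambda$ whose images lie in $\sum_j[0,1]\cdot[M_j]$ is finite.
So there is $\lambda\in\Lambda^+$ with $\lambda+\Theta\subseteq\Lambda^+$.
If $y\in\Lambda$ has image $\sum_jt_j[M_j]$ with all $t_j\ge0$, then $y-\sum_j\lfloor t_j\rfloor[M_j]$ belongs to $\Theta$, and hence $y+\lambda\in\Lambda^+$.

In $V_\R$ we have
$$
\lim_{e\to\infty}p^{-e(a+d)}(F^e_\ast x-\lambda)=(\rk x)\mu_R,
$$
which is an interior point of $\mathcal{C}'$.
Thus $y=F_\ast^ex-\lambda$ has its image in $\mathcal{C}'$ for $e\gg0$.
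It follows that $F_\ast^ex\in\Lambda^+$, that is, $F_\ast^ex$ is the class of a direct sum of copies of the $M_j$.
\end{proof}

Recall that the {\em Dutta multiplicity} of a perfect complex $P$ with finite length homologies is $\chi_\infty(P)=\lim_{e\to\infty}p^{-ed}\chi_{F^{e\ast}P}(R)$, where $F^{e\ast}$ is base change along the $e$th Frobenius map.

\begin{cor}\label{cor2}
Let $R$ be an $F$-finite Cohen--Macaulay local domain.
\begin{enumerate}[\rm(1)]
\item
There is a nonzero maximal Cohen--Macaulay module $M$ with $[M]=(\rk M)\mu_R$ in $\g(R)_\Q$.
It satisfies $\chi_\infty(P)=\chi_P(M)/\rk M$ for every perfect complex $P$ with finite length homologies.
\item
Let $\pi$ be a linear map from $\g(R)_\R$ onto a space of finite dimension.
Then $\pi(\mu_R)$ is an interior point of the convex cone spanned by the images of maximal Cohen--Macaulay modules.
In particular, the fundamental class is an interior point of $\ccm(R)$ whenever $\overline{\g(R)}$ has finite rank.
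\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose $x\in\g(R)$ whose image in $\g(R)_\Q$ is a positive multiple of $\mu_R$.
The same is then true of every $F^e_\ast x$, and Theorem \ref{main2} gives $M$.
Since $P\otimes_RF^e_\ast R\cong F^e_\ast(F^{e\ast}P)$, we have $\chi_P(F^e_\ast R)=p^{ea}\chi_{F^{e\ast}P}(R)$.
Hence $\chi_\infty(P)=\chi_P(\mu_R)$, and the formula follows.

(2) Apply Proposition \ref{inner} to a finite set whose image spans the target of $\pi$.
The restriction of $\pi$ to $V_\R$ is surjective, and hence it is an open map.
\end{proof}

\begin{rem}
\begin{enumerate}[(1)]
\item
Let $M$ be as in Corollary \ref{cor2}(1), and let $I$ be an $\m$-primary ideal of finite projective dimension.
Take for $P$ a free resolution of $R/I$.
The complexes $F^{e\ast}P$ and $P\otimes_RM$ are acyclic, so the Hilbert--Kunz multiplicity of $I$ is equal to $\ell_R(M/IM)/\rk M$.
The module $M$ is the same for all such $I$.
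\item
Let $R$ be normal.
Applying \cite[Proposition 2.9]{T} to $F^e_\ast R$, we get $F^e_\ast([R]+[\omega])=p^{e(a+d)}([R]+[\omega])$ in $\h(R)$.
Thus $\mu_R=\frac12([R]+[\omega])$ in $\h(R)_\Q$, and $R\oplus\omega$ plays the role of a test module there.
Corollary \ref{cor2}(1) provides a module which does so in all codimensions at once.
\end{enumerate}
\end{rem}

\end{document}
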